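# A short proof of motion by mean curvature for fast-stirring systems and voter model perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Durrett proved that bistable particle systems with fast stirring, and bistable voter model perturbations, converge to mean curvature flow. The error is $\varepsilon^k$ outside a layer of width $O(\varepsilon|\log\varepsilon|)$. We give a short, self-contained proof under weaker hypotheses. A variance estimate shows that the mean occupation solves a lattice Allen–Cahn equation up to a negligible error. Three explicit subsolutions then give the theorem. No branching dual, voting scheme or Brownian coupling is used.

## 1. The theorem

### The models

Let $K:\mathbb Z^d\to[0,\infty)$ be symmetric, with $K(0)=0$ and with support generating $\mathbb Z^d$. Assume that
$$\sum_y K(y)|y|^3<\infty,\qquad \sum_y K(y)\,y_iy_j=2D\,\mathbf 1_{i=j}.$$
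Let $L_0$ generate one of the following dynamics on $\{0,1\}^{\mathbb Z^d}$.

- **(S) Stirring, $d\ge2$.** The values at each unordered pair $\{x,y\}$ are exchanged at rate $K(x-y)$.
- **(V) Voter model, $d\ge3$.** Site $x$ copies site $y$ at rate $K(x-y)$.

The process $\xi_t$ has generator $L=L_0+\delta^2L_1$, where
$$L_1F(\xi)=\sum_x c(x,\xi)\big(F(\xi^x)-F(\xi)\big),\qquad c(x,\xi)=\mathbf E\,G\big(\xi(x),\xi(x+Y_1),\dots,\xi(x+Y_n)\big).$$
Here $\xi^x$ is $\xi$ flipped at $x$, the function $G:\{0,1\}^{n+1}\to\mathbb R$ is fixed, and $Y_1,\dots,Y_n$ are random lattice points with $\mathbf E|Y_j|<\infty$. We allow $G$ to be negative, provided the total flip rates of $L$ are nonnegative. This includes all translation-invariant finite-range rates and the voter perturbations of the form used in [CDP, HD].

Put $h(x,\xi)=(1-2\xi(x))c(x,\xi)$. The *reaction term* is
$$f(\theta)=\int h(0,\xi)\,\nu_\theta(d\xi),$$
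where $\nu_\theta$ is the limit law of the $L_0$-process started from the Bernoulli($\theta$) product measure. It is a polynomial; see (3) below.

Fix $p:\mathbb R^d\to[0,1]$ and put $\eta=\delta\varepsilon$. Start from independent values with $P(\xi_0(x)=1)=p(\eta x)$, and define
$$u^\varepsilon(t,x)=P\big(\xi_{t/\eta^2}(x/\eta)=1\big),\qquad x\in\eta\mathbb Z^d .$$

### Hypotheses

**(F)** The range of $p$ lies in a closed interval $I\subset[0,1]$ in which $f$ has exactly three zeros $u_-<u_0<u_+$. Moreover,
$$f'(u_\pm)<0<f'(u_0),\qquad \int_{u_-}^{u_+}f=0 .$$

**(Γ)** The hypersurfaces $\Gamma_t$, $0\le t\le T$, enclose bounded open sets and form a classical flow with normal velocity $D$ times the mean curvature. Precisely, let $d_\Gamma(t,x)$ be the signed distance to $\Gamma_t$, positive outside. It is continuous, and for some $r_0>0$ the derivatives $\partial_td_\Gamma$, $\nabla\partial_td_\Gamma$ and $\nabla^jd_\Gamma$ ($j\le3$) are bounded and continuous on $\{|d_\Gamma|\le 2r_0\}$. On that set $|\nabla d_\Gamma|=1$, and $\partial_td_\Gamma=D\Delta d_\Gamma$ on $\Gamma_t$.

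**(P)** The function $p-u_0$ has the sign of $d_\Gamma(0,\cdot)$, and $|p(x)-u_0|\ge\gamma\min(|d_\Gamma(0,x)|,1)$ for some $\gamma>0$. Continuity of $p$ is not required.

**Theorem.** *Assume (F), (Γ) and (P). Let $\delta=\delta(\varepsilon)$ satisfy $\varepsilon^2\log(1/\delta)\to\infty$ as $\varepsilon\to0$. For every $k\ge1$ there are $b,c,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, $\ b\varepsilon^2|\log\varepsilon|\le t\le T$ and $x\in\eta\mathbb Z^d$,*
$$|u^\varepsilon(t,x)-u_\pm|<\varepsilon^k\qquad\text{whenever}\qquad \pm d_\Gamma(t,x)\ge c\,\varepsilon|\log\varepsilon| .$$

### This contains the theorem of Huang and Durrett

Their main result is [HD, Theorem 1.9], in the arXiv numbering. Its hypotheses imply ours.

- They take $\delta=\exp(-\varepsilon^{-3})$.
- They impose conditions (G0)–(G5) on a function $g$ for which $f(u)$ is a positive multiple of $g(u)-u$. Condition (G0) lists the zeros of $f$ and keeps $p$ away from any additional zeros at $0$ and $1$. Condition (G1) makes $f$ odd about $u_0$, and (G2) gives the signs of $f'$. Together these give (F).
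- Their conditions (C2) and (C3) give (P).
- They assume that $\Gamma_0$ is $C^\alpha$ with $\alpha>3$ and that $T$ precedes the first singularity. Then $d_\Gamma$ is $C^{\alpha,\alpha/2}$ near the interface, which gives (Γ). This classical property of the flow is also the geometric input in [EFP, §2.3] and [HD, §3.2.1].

We display the constant $D$, which fixes the unit of time for the flow and is suppressed in [HD]. For their stirring, $D=1/2$.

## 2. Previous work and what is new

For the Allen–Cahn equation itself, the corresponding result is due to Chen [C]. For fixed $\varepsilon$, the reaction–diffusion limits of the two classes of systems are proved in [DN, CDP] using branching duals. Mean curvature limits for spin flips with stirring were obtained by Bonaventura [B], by Katsoulakis and Souganidis [KS], and by Funaki and Tsunoda [FT], the last using relative entropy. These three papers do not treat voter model perturbations.

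The only earlier proof of the full quantitative statement that I know is that of Huang and Durrett, who adapt the method of Etheridge, Freeman and Penington [EFP]. They approximate the dual by a branching tree, using collision estimates from [DN, CDP], and couple its lineages to Brownian motions. They then prove concavity and slope estimates for a one-dimensional voting model by induction on trees, and compare the $d$-dimensional vote with the one-dimensional one. Hughes and Lin [HL] also use duals and voting. They remove the convexity assumption, allow rough initial data and continue past singularities, but obtain no rate.

**The new contribution is the proof.** It treats (S) and (V) together and follows at most $n+1$ dual particles, over a time so short that the perturbation can be ignored. Its only probabilistic inputs are textbook facts: the construction of the process, Dynkin's formula, and duality for the *unperturbed* dynamics [L, Chapters I, V, VIII]. It also shows that the convexity and monotonicity conditions (G3)–(G5) are unnecessary, that symmetry of $f$ can be weakened to $\int_{u_-}^{u_+} f=0$, and that the system need not be attractive.

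The individual devices have precedents. Passing through a lattice Allen–Cahn equation is the strategy of [FT]. Testing against the random walk kernel is as in [MT], and conditioning on the recent past is as in [CP]. For stirring, identity (5) below is the classical comparison of exclusion with independent walks [L, §VIII.1]. The last subsolution is of the type used by Fife and McLeod [FM] and in the Allen–Cahn literature since [C].

## 3. Preliminaries

Throughout, $\varepsilon$ is small. Constants $C$ and implied constants may depend on the model, $p$, the flow, $T$ and $k$. They never depend on $\varepsilon$, $\delta$, time, position or configuration.

**Random walk.** Let $Av(x)=\sum_yK(y)(v(x+y)-v(x))$ and $P_t=e^{tA}$. For $0\le v\le1$,
$$P_t(x,y)\le Ct^{-d/2},\qquad |P_tv(x)-P_tv(y)|\le C|x-y|(1+t)^{-1/2}. \tag{1}$$
Indeed, the numbers of jumps of the different types are independent Poisson variables. Each has largest atom $O(t^{-1/2})$, and hence, by unimodality, is within $O(t^{-1/2})$ of its unit translate in total variation. For the first bound, condition on all but $d$ linearly independent jump types. For the second, write each unit vector as a sum of allowed jumps.

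**Duality.** For a finite set $B$, write $v[B]=\prod_{x\in B}v(x)$ and $\|B\|=\sum_{x\in B}|x|$. Let $B_t$ be the set-valued chain started from $B$ in which a particle at $x$ jumps to $y$ at rate $K(x-y)$. A jump to an occupied site is suppressed in case (S) and merges the two particles in case (V). We write $\mathbf P$ and $\mathbf E$ for its law and expectation. Duality states that, for the $L_0$-process started from $\xi$,
$$E^0_\xi\,\xi_t[B]=\mathbf E\,\xi[B_t]. \tag{2}$$

Every function on $\{0,1\}^{n+1}$ is a multilinear polynomial. Expanding $h$ in this way and using (2) gives
$$h(0,\xi)=\sum_{|B|\le n+1}a_B\,\xi[B],\qquad f(\theta)=\sum_{|B|\le n+1}a_B\,\mathbf E\,\theta^{N_B}, \tag{3}$$
where $\sum_B|a_B|(1+\|B\|)<\infty$ and $N_B=\lim_{t\to\infty}|B_t|$.

We modify the polynomial $f$ outside $[-1,2]$ to make it globally Lipschitz, with constant $\Lambda$.

## 4. The mean solves a lattice Allen–Cahn equation

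Lemmas 1 and 2 use unscaled space and time. Put
$$s=1/\delta .$$
This time is long for $L_0$ and short for $\delta^2L_1$.

**Lemma 1 (local equilibrium).** *For every configuration $\xi$ and site $x$,*
$$\big|E_\xi\, h(x,\xi_s)-f(P_s\xi(x))\big|\le C\delta^{1/4}.$$

*Proof.* Take $x=0$ and put $\theta=P_s\xi(0)$. By (3), it suffices to show, for $|B|\le n+1$, that
$$\big|E_\xi\,\xi_s[B]-\mathbf E\,\theta^{N_B}\big|\le C(1+\|B\|)s^{-1/4}. \tag{4}$$

*Removing the perturbation.* The function $F_r(\xi)=\mathbf E\,\xi[B_r]$ satisfies $\partial_rF_r=L_0F_r$ by (2). Also $|L_1F_r|\le C\sum_y\mathbf P(y\in B_r)\le C$. Hence $\frac{d}{dr}E_\xi F_{s-r}(\xi_r)=O(\delta^2)$, and so
$$E_\xi\,\xi_s[B]=\mathbf E\,\xi[B_s]+O(\delta).$$

*Interpolation.* Let $v_r=P_{s-r}\xi$ and $\Phi(r)=\mathbf E\,v_r[B_r]$, so that $\Phi(s)=\mathbf E\,\xi[B_s]$. On differentiating, the jumps to vacant sites cancel against the corresponding terms of $\partial_rv_r=-Av_r$. What remains is a sum over pairs of distinct particles:
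$$\Phi'(r)=\mathbf E\sum_{\{x,y\}\subset B_r}K(x-y)\,v_r[B_r\setminus\{x,y\}]\,\kappa_r(x,y), \tag{5}$$
where
$$\kappa_r(x,y)=\begin{cases}-(v_r(x)-v_r(y))^2&\text{in case (S)},\\ v_r(x)(1-v_r(x))+v_r(y)(1-v_r(y))&\text{in case (V)}.\end{cases}$$

For $x\neq y$ we have
$$\mathbf P(x\in B_r)\le P_r\mathbf 1_B(x),\qquad \mathbf P(x,y\in B_r)\le P_r\mathbf 1_B(x)\,P_r\mathbf 1_B(y). \tag{6}$$
In case (V) this holds because $B_r$ can be obtained from independent walks by deleting one walk at each meeting. In case (S), $\mathbf 1_{B_r}$ is itself the stirring process, so the first bound is an equality by (2). The second follows from (2) and the inequality $\Phi'\le0$, applied with initial set $\{x,y\}$, configuration $\mathbf 1_B$, and time horizon $r$ in place of $s$.

By (1) and (6),
$$J(r):=\sum_{x\ne y}K(x-y)\,|x-y|^2\,\mathbf P(x,y\in B_r)\le Cr^{-d/2}.$$

*After time $\tau=\sqrt s$.* In case (V), both $|\Phi'(r)|$ and the expected merging rate are at most $J(r)\le Cr^{-3/2}$. In case (S) there is no merging, and (1) gives
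$$|\Phi'(r)|\le \frac{CJ(r)}{1+s-r}\le \frac{C}{\tau(1+s-r)},\qquad \tau\le r\le s .$$
Integrating, we obtain in both cases
$$|\Phi(s)-\Phi(\tau)|+\mathbf P(|B_\tau|\neq N_B)\le Cs^{-1/4}.$$

*At time $\tau$.* By (1), $v_\tau$ is $Cs^{-1/2}$-Lipschitz. Since $\theta=P_\tau v_\tau(0)$, we get $|v_\tau(y)-\theta|\le Cs^{-1/2}(|y|+\sqrt\tau)$. Therefore, by (6),
$$\big|\Phi(\tau)-\mathbf E\,\theta^{|B_\tau|}\big|\le\sum_yP_\tau\mathbf 1_B(y)\,|v_\tau(y)-\theta|\le Cs^{-1/2}(\|B\|+\sqrt\tau).$$
Adding the three errors proves (4). ∎

Write $H_t=h(\cdot,\xi_t)$, and let $m_t=P_s\xi_t$ be the local density. By Lemma 1 and the Markov property,
$$E[H_t\mid\mathcal F_{t-s}]=f(m_{t-s})+O(\delta^{1/4}),\qquad t\ge s. \tag{7}$$

**Lemma 2 (the local density is nearly deterministic).** *For all $t\ge0$,*
$$\omega(t):=\sup_x\sqrt{\operatorname{Var}m_t(x)}\le C\delta^{1/4}e^{C\delta^2t}.$$

*Proof.* Fix $t$ and $x$. Let $\pi_r=P_r(x,\cdot)$, so that $\|\pi_r\|_2^2\le Cr^{-d/2}$ by (1). In both models, $L$ maps the coordinate function $\xi(y)$ to $A\xi(y)+\delta^2h(y,\xi)$. Dynkin's formula for $r\mapsto P_{s+t-r}\xi_r(x)$ therefore gives
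$$m_t(x)=P_{s+t}\xi_0(x)+M_t+\delta^2\int_0^tP_{s+t-r}H_r(x)\,dr, \tag{8}$$
where $(M_r)_{r\le t}$ is a martingale starting at $0$. We bound the standard deviation of each term.

By independence, the first term has variance at most $\|\pi_{s+t}\|_2^2\le C\delta$.

For the martingale, a flip at $y$ changes $\sum_z\pi_r(z)\xi(z)$ by $\pm\pi_r(y)$, and an exchange at $\{y,z\}$ changes it by at most $|\pi_r(y)-\pi_r(z)|$. In case (V) the flip rates are bounded and $d\geq 3$, so
$$EM_t^2\le C\int_s^\infty\|\pi_r\|_2^2\,dr\le C\delta^{1/2}.$$
In case (S) the flip rates are $O(\delta^2)$, and
$$\sum_{\{y,z\}}K(y-z)(\pi_r(y)-\pi_r(z))^2=-\tfrac12\tfrac d{dr}\|\pi_r\|_2^2 .$$
Integrating over $s\le r\le s+t$ gives $EM_t^2\le C(1+\delta^2t)\|\pi_s\|_2^2\le C\delta(1+\delta^2t)$.

In the last term of (8), the times $r<s$ contribute $O(\delta)$. For $r\ge s$, (7) gives
$$P_{s+t-r}H_r(x)=P_{s+t-r}\big(f(m_{r-s})\big)(x)+O(\delta^{1/4})+Z_r,$$
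where $Z_r$ is bounded and $\mathcal F_r$-measurable, and $E[Z_r\mid\mathcal F_{r-s}]=0$. Thus $EZ_rZ_{r'}=0$ when $|r-r'|\ge s$. It follows that $\delta^2\int_s^tZ_r\,dr$ has $L^2$ norm at most $C\delta^2\sqrt{st}=C\sqrt{\delta\cdot\delta^2t}$. Finally, $P_{s+t-r}(f(m_{r-s}))(x)$ has standard deviation at most $\Lambda\omega(r-s)$, by Minkowski's inequality and the bound $\operatorname{Var}f(X)\le\Lambda^2\operatorname{Var}X$.

Altogether,
$$\omega(t)\le C\delta^{1/4}(1+\delta^2t)+\Lambda\delta^2\int_0^t\omega(r)\,dr ,$$
and Gronwall's inequality finishes the proof. ∎

Let $A_\eta v(x)=\eta^{-2}\sum_yK(y)(v(x+\eta y)-v(x))$.

**Corollary 3.** *On $[0,T]\times\eta\mathbb Z^d$,*
$$\partial_tu^\varepsilon=A_\eta u^\varepsilon+\varepsilon^{-2}f(u^\varepsilon)+R,\qquad \int_0^T\|R(t)\|_\infty\,dt\le\delta^{1/4}e^{C/\varepsilon^2}.$$

*Proof.* The unscaled mean $u_t=E\xi_t$ satisfies $\partial_tu_t=Au_t+\delta^2EH_t$. For $t\ge s$ this gives $u_t=P_su_{t-s}+O(\delta)=Em_{t-s}+O(\delta)$. By (7) and Lemma 2,
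$$|EH_t-f(u_t)|\le C\delta^{1/4}+\Lambda\omega(t-s)\le C\delta^{1/4}e^{C\delta^2t}.$$
For $t<s$ the left side is bounded. After rescaling, $R$ is $\varepsilon^{-2}(EH-f(u))$, the exponent is at most $CT/\varepsilon^2$, and the initial interval has length $s\eta^2=\delta\varepsilon^2$. The bound follows. ∎

## 5. Three subsolutions

The rest of the proof is deterministic and uses the scaled variables.

Let $w=w^\varepsilon$ be a function on $[t_1,t_2]\times\mathbb R^d$, where $[t_1,t_2]\subset[0,T]$. Call $w$ a *subsolution* if $\partial_tw$ and $\nabla^jw$ ($0\le j\le3$) are continuous and bounded by $e^{C/\varepsilon^2}$, and
$$\mathcal Nw:=\varepsilon^2(\partial_tw-D\Delta w)-f(w)\le0 .$$

**Lemma 4 (comparison).** *If $w$ is a subsolution and $w\le u^\varepsilon$ at time $t_1$, then $u^\varepsilon\ge w-\varepsilon^{k+3}$ on $[t_1,t_2]\times\eta\mathbb Z^d$ for small $\varepsilon$.*

*Proof.* Taylor's formula gives $|A_\eta w-D\Delta w|\le C\eta\|\nabla^3w\|_\infty$. Put $\varphi=w-u^\varepsilon$ and $\lambda=\Lambda\varepsilon^{-2}$. By Corollary 3,
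$$(\partial_t-A_\eta+\lambda)\varphi\le\lambda|\varphi|+\lambda\varphi+R'=2\lambda\varphi^++R',\qquad \int_{t_1}^{t_2}\|R'\|_\infty\,dt\le\delta^{1/4}e^{C/\varepsilon^2}.$$
The bounded operator $A_\eta-\lambda$ generates a positive contraction semigroup on $\ell^\infty$. Duhamel's formula therefore gives
$$\|\varphi^+(t)\|_\infty\le\delta^{1/4}e^{C/\varepsilon^2}+2\lambda\int_{t_1}^t\|\varphi^+(r)\|_\infty\,dr .$$
By Gronwall's inequality, $\varphi\le\delta^{1/4}e^{(C+2\Lambda T)/\varepsilon^2}$. This is eventually less than $\varepsilon^{k+3}$, because $\varepsilon^2\log(1/\delta)\to\infty$. ∎

We now prove the theorem. Write
$$\ell=|\log\varepsilon|,\qquad \sigma=\varepsilon^{k+2}.$$
Let $\rho=\chi(d_\Gamma)$, where $\chi$ is smooth, odd and nondecreasing, equals the identity on $[-r_0,r_0]$, and is constant on $[3r_0/2,\infty)$. By (Γ), $\partial_t\rho$ and $\nabla^j\rho$ ($0\le j\le3$) are bounded, and
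$$|\nabla\rho|=1\ \text{ where }|\rho|<r_0,\qquad |\partial_t\rho-D\Delta\rho|\le C_0|\rho|\ \text{ everywhere}. \tag{9}$$
The last bound holds because $\partial_t\rho-D\Delta\rho$ is bounded, is Lipschitz in $x$, and vanishes on $\Gamma_t$.

### Step 1: the interface forms

We find constants $b,c_1$ such that, at time $t_0=b\varepsilon^2\ell$,
$$u^\varepsilon\ge u_--\sigma\ \text{ everywhere},\qquad u^\varepsilon\ge u_+-\sigma\ \text{ where }\rho\ge c_1\varepsilon\ell . \tag{10}$$

Let $U_\pm$ solve $U'=f(U)$, with $U_-(0)=\min I$ and $U_+(0)=u_0+\varepsilon$. By (F), $f$ is positive on $[\min I,u_-)$ and on $(u_0,u_+)$, and its zeros in $I$ are simple. The travel time $\int du/f(u)$ thus diverges only logarithmically at these zeros. So there is $b>0$ with
$$U_\pm(b\ell)\ge u_\pm-\sigma/3.$$

The first subsolution is $U_-(t/\varepsilon^2)$. It starts below $p$, so Lemma 4 gives the first half of (10).

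The second subsolution, on $[0,t_0]$, is
$$w=U_+(t/\varepsilon^2)-\psi,\qquad \psi=\exp\Big(\frac{\beta t}{\varepsilon^2}-\frac\rho\varepsilon+\frac1\gamma\Big).$$
For a large enough constant $\beta$,
$$\varepsilon^2(\partial_t-D\Delta)\psi=\big(\beta-\varepsilon(\partial_t\rho-D\Delta\rho)-D|\nabla\rho|^2\big)\psi\ge\Lambda\psi .$$
Hence $\mathcal Nw\le f(U_+)-\Lambda\psi-f(U_+-\psi)\le0$.

At time $0$, if $\rho\le\varepsilon/\gamma$, then $\psi\ge1$ and $w\le0\le p$. Otherwise (P) gives $p\ge u_0+\varepsilon\ge w$. So Lemma 4 applies. Take $c_1=\beta b+k+3$. At time $t_0$, wherever $\rho\ge c_1\varepsilon\ell$, we have $\psi\le e^{1/\gamma}\varepsilon^{k+3}\le\sigma/3$. This proves (10).

### Step 2: the interface moves

Let $W(u)=-\int_{u_-}^uf$. By (F), $W$ is positive on $(u_-,u_+)$ and has zeros of order exactly two at $u_\pm$. The solution of $q'=\sqrt{2W(q)/D}$ with $q(0)=u_0$ is therefore defined on $\mathbb R$ and satisfies
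$$Dq''+f(q)=0,\qquad q'>0,\qquad u_-<q<u_+ .$$
As $z\to\pm\infty$, the quantities $q-u_\pm$, $q'$ and $q''$ decay exponentially. Also $q'''$ is bounded. Choose $c_2\ge1$ so that
$$|q(z)-u_\pm|+q'(z)+|q''(z)|\le\varepsilon\sigma\qquad\text{for }\pm z\ge c_2\ell . \tag{11}$$
Since $f'(u_\pm)<0$, there are constants $z_0,\mu>0$ such that
$$f(q(z))-f(q(z)-2\sigma)\le-\mu\sigma\qquad\text{for }|z|\ge z_0 . \tag{12}$$

The third subsolution, on $[t_0,T]$, is
$$w=q(z)-2\sigma,\qquad z=\frac{\rho-\zeta(t)}\varepsilon,\qquad \zeta(t)=(c_1+c_2)\,\varepsilon\ell\,e^{(2C_0+1)t}.$$

We first check that $w\le u^\varepsilon$ at time $t_0$. Where $\rho\ge c_1\varepsilon\ell$, this follows from $q<u_+$ and (10). Elsewhere $z\le-c_2\ell$, so $w\le u_--\sigma\le u^\varepsilon$ by (11) and (10).

Next, using $Dq''+f(q)=0$, we compute
$$\mathcal Nw=\varepsilon q'(z)\big(\partial_t\rho-D\Delta\rho-\zeta'\big)+Dq''(z)\big(1-|\nabla\rho|^2\big)+\big[f(q)-f(q-2\sigma)\big].$$

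*If $|z|\ge c_2\ell$,* the first two terms are $O(\varepsilon\sigma)$ by (11), and the bracket is at most $-\mu\sigma$ by (12). So $\mathcal Nw\le0$.

*If $|z|<c_2\ell$,* then $|\rho|\le2\zeta<r_0$. By (9), the second term vanishes and
$$\partial_t\rho-D\Delta\rho-\zeta'\le2C_0\zeta-(2C_0+1)\zeta=-\zeta\le-\varepsilon .$$
Thus $\mathcal Nw\le-\varepsilon^2q'(z)+[f(q)-f(q-2\sigma)]$. For $|z|\ge z_0$, both terms are negative. For $|z|\le z_0$, the derivative $q'$ is bounded below by a positive constant, while the bracket is at most $2\Lambda\sigma\le2\Lambda\varepsilon^3$. Again $\mathcal Nw\le0$.

Lemma 4 now gives $u^\varepsilon\ge q(z)-3\sigma$ on $[t_0,T]$.

### Step 3: conclusion

Put $c=2(c_1+c_2)e^{(2C_0+1)T}$. If $d_\Gamma\ge c\varepsilon\ell$, then $\rho\ge2\zeta$, so $z\ge c_2\ell$. By Step 2 and (11), for $t_0\le t\le T$,
$$u^\varepsilon\ge u_--4\sigma\ \text{ everywhere},\qquad u^\varepsilon\ge u_+-4\sigma\ \text{ where }d_\Gamma\ge c\varepsilon\ell .$$

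Now exchange the states $0$ and $1$. This gives a system of the same class, with reaction term $-f(1-\cdot)$, initial profile $1-p$ and signed distance $-d_\Gamma$. The argument never used which side of $\Gamma_t$ is bounded, so it applies to this system. After enlarging $b$ and $c$ if necessary, we get
$$u^\varepsilon\le u_++4\sigma\ \text{ everywhere},\qquad u^\varepsilon\le u_-+4\sigma\ \text{ where }d_\Gamma\le-c\varepsilon\ell .$$
Since $4\sigma<\varepsilon^k$, the theorem is proved. ∎

## 6. Remarks

**The examples of [HD].** In each of the three models, the conditions on $f$ can be read off a factorization.

- For sexual reproduction with birth parameter $9/2$, $f(u)=-\frac92u(u-\frac13)(u-\frac23)$.
- For the symmetric Lotka–Volterra model, $f$ is a positive multiple of $u(1-u)(2u-1)$.
- For the nonlinear voter model, $f$ has the form $u(1-u)(1-2u)\big(b_1-(b_1-b_2)u(1-u)\big)$. Hypothesis (F) holds whenever $b_1>0$, $3b_1+b_2<0$, and $p$ is bounded away from $0$ and $1$. The additional restrictions (A2) and (A3) of [HD] are not needed.

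**Rates depending on $\delta$.** One may replace $G$ by $G+O(\delta^a)$ for any $a>0$. The estimates of Section 4 are uniform over bounded $G$. The resulting change in $f$ adds $O(\delta^a\varepsilon^{-2})$ to $R$, which does not affect the conclusion of Lemma 4.
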